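# The Foata–Han (t,q)-Master Theorem by direct coefficient extraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han proved a strong $(t,q)$-analogue of the Cartier–Foata Master Theorem. We show that each coefficient in their identity is a monomial times $\det(I-P)$, where $P$ is a 0–1 matrix with all row sums equal to 1. The theorem follows at once. We also prove their second result, the semi-strong theorem for the contextual algebra, by an elementary recurrence. Both proofs are self-contained, and neither assumes any version of the Master Theorem.

## 1. Statements

A *biword* $\binom uv=\binom{x_1\cdots x_n}{a_1\cdots a_n}$ is a word of columns with entries in $\{1,\dots,r\}$. Biwords multiply by concatenation. A biword is *sorted* if its top row $u$ is nondecreasing. It is a *circuit* if its two rows have the same *content*, that is, the same multiset of letters. We write $\operatorname{inv}$ for the number of inversions and $\chi(\cdot)$ for the indicator of a statement. We put $\operatorname{exc}\binom uv=\#\{j:a_j>x_j\}$.

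For a permutation $\sigma$ of a set of letters $J=\{j_1<\dots<j_k\}$, possibly empty, let
$$
\alpha_\sigma=\binom{\sigma(j_1)\cdots\sigma(j_k)}{j_1\ \cdots\ j_k},
\qquad
\varepsilon(\sigma)=(-1)^{k}\operatorname{sgn}\sigma .
$$
With the weight $\omega\binom uv=t^{\operatorname{exc}\binom uv}q^{\operatorname{inv}v-\operatorname{inv}u}$, define
$$
\operatorname{Ferm}(t,q)=\sum_{J,\sigma}\varepsilon(\sigma)\,\omega(\alpha_\sigma)\,\alpha_\sigma,
\qquad
\operatorname{Bos}(t,q)=\sum_{\beta\text{ sorted circuit}}\omega(\beta)\,\beta .
$$

Two reduction rules act on adjacent columns whose top letters satisfy $x>y$. The Cartier–Foata $q$-rule is
$$
\binom{xy}{ab}\to q^{e}\binom{yx}{ba},
\qquad e=0,1,2\ \text{ for }\ a>b,\ a=b,\ a<b\ \text{ respectively}. \tag{F}
$$
The contextual rule is
$$
\binom{xy}{ab}\to
\begin{cases}
\binom{yx}{ba}&\text{if exactly one of }a,b\text{ lies in }(y,x],\\[3pt]
\binom{yx}{ab}&\text{otherwise.}
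\end{cases} \tag{H}
$$
These are the systems $(SF_q)$ and $(SH)$ of [3]. Let $[\ \cdot\ ]_F$ and $[\ \cdot\ ]_H$ be the linear maps that apply the rule repeatedly, at the leftmost possible place, until the biword is sorted.

The main theorem of [3] is the following.

**Theorem A** ([3, Theorem 2F$q$]). $\quad[\operatorname{Ferm}(t,q)\operatorname{Bos}(t,q)]_F=1.$

In particular, the product equals 1 modulo the relations (F), which is Theorem 1F$q$ of [3].

*A misprint.* The displayed definition of $\operatorname{Ferm}(t,q)$ in the arXiv version of [3] has $(-q)^{\operatorname{inv}\sigma}$. The proof there uses $(-q)^{-\operatorname{inv}\sigma}$, as we do. The correction is necessary: with the printed exponent, $\binom{12}{21}$ would have coefficient $tq-tq^3$ in the reduced product.

The second theorem involves Han's Denert statistic [8], which we write as
$$
\operatorname{den}\binom uv=\sum_{i<j}\bigl(\chi(a_i>a_j)-\chi(a_i>x_j)+\chi(a_j>x_j)\bigr). \tag{1}
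$$
The summand indicates whether $a_i$ lies in the cyclic interval from $a_j$ (excluded) to $x_j$ (included). Remark 2 checks that this agrees with the other customary definition. Put $\rho_t(\alpha)=t^{\operatorname{exc}\alpha}q^{\operatorname{den}\alpha}$, and let $\psi$ be the linear map $\binom uv\mapsto\rho_t\binom uv\,u$.

**Theorem B** ([3, Theorem 2H]). $\quad\psi\bigl([\operatorname{Ferm}(1,1)\operatorname{Bos}(1,1)]_H\bigr)=1.$

## 2. Previous proofs and what is new

**Theorem A.** Foata and Han deduce it from the case $t=q=1$, due to Cartier and Foata [2], by their "$1=q$" principle [5]. The work therefore lies in that case. The known routes to it include the following.

- Cartier and Foata factor circuits into partially commuting cycles and compute the Möbius function of the resulting monoid. Viennot [12] recasts this with heaps.
- Zeilberger [13] proves the Master Theorem by a sign-reversing involution, which follows a walk to select a cycle and moves that cycle between the two factors. This is the shortest combinatorial argument I know.
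- Konvalinka and Pak [10] combine a bijection onto path sequences with a noncommutative Cramer rule.
- One can specialize the right-quantum Master Theorem of Garoufalidis, Lê and Zeilberger [6]. That theorem also has proofs by column operations on noncommutative determinants [4], by Koszul duality [7], by symmetrizers [11], and recently by a right-quantum matrix-tree theorem [9].

The new step here is the coefficient formula (3) below, which I have not found in the literature. Its ingredients have precedents. The leading columns of a circuit underlie [2, 13], row sums are used in [4, 9], and the weight $\omega$ comes from [3, 5].

The gain comes from extracting a coefficient first, after which the row-sum argument applies to a matrix of integers. No cycle decomposition, involution, Möbius inversion, noncommutative determinant or induction on $r$ is needed. The only outside facts used are the principal-minor expansion of $\det(I-P)$ and the vanishing of the determinant of a singular matrix.

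**Theorem B.** The proof in [3] combines the right-quantum Master Theorem with Han's result [8] that (H) preserves $(\operatorname{exc},\operatorname{den})$. We verify that invariance directly, and replace the right-quantum theorem by a recurrence obtained by deleting one column. The device of choosing the next top letter to equal the previous bottom letter comes from the fundamental transformations of [2, 8].

## 3. Proof of Theorem A

**The weights.** If $\alpha$ and $\beta$ are circuits, then $\omega(\alpha\beta)=\omega(\alpha)\omega(\beta)$. Indeed, the number of inversions between the two factors depends only on their contents, so it is the same in both rows.

A step $\delta\to q^e\delta'$ of (F) preserves $\operatorname{exc}$. It changes $\operatorname{inv}$ by $-1$ in the top row and by $e-1$ in the bottom row. So it sends $\omega(\delta)\delta$ to $\omega(\delta')\delta'$.

The steps end at the biword $s(\delta)$ obtained by sorting the columns by top letter, while keeping the order of columns with equal top letters. Hence
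$$
[\operatorname{Ferm}(t,q)\operatorname{Bos}(t,q)]_F
=\sum_{J,\sigma,\beta}\varepsilon(\sigma)\,\omega\bigl(s(\alpha_\sigma\beta)\bigr)\,s(\alpha_\sigma\beta). \tag{2}
$$
Only sorted circuits occur in (2), and the empty one has coefficient 1.

**The coefficient.** Fix a nonempty sorted circuit $\gamma$, and let $K$ be its set of letters. For $x\in K$, call the leftmost column of $\gamma$ with top letter $x$ a *leading column*. Define a $K\times K$ matrix $P$ by
$$
P_{xa}=\chi\Bigl(\tbinom xa\text{ is a leading column of }\gamma\Bigr).
$$

The columns of $\alpha_\sigma$ have distinct top letters and stand to the left of $\beta$, so sorting $\alpha_\sigma\beta$ makes them leading columns. Thus $s(\alpha_\sigma\beta)=\gamma$ requires $J\subseteq K$ and $P_{\sigma(j),j}=1$ for all $j\in J$.

When these conditions hold, exactly one $\beta$ works, namely $\gamma$ with those leading columns deleted. This biword is sorted, and it is a circuit because the same set $J$ was removed from both rows. The coefficient of $\gamma$ in (2) is therefore
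$$
\omega(\gamma)\sum_{J\subseteq K}(-1)^{|J|}\sum_{\sigma\in\mathfrak S_J}\operatorname{sgn}\sigma\prod_{j\in J}P_{\sigma(j),j}
\;=\;\omega(\gamma)\det(I-P). \tag{3}
$$
Each row of $P$ contains exactly one 1. So $I-P$ annihilates the all-ones vector, and $\det(I-P)=0$. ∎

The proof works equally well for any order of applying (F).

## 4. Proof of Theorem B

If $\alpha$ has length $k$, splitting the sum (1) gives
$$
\operatorname{den}(\alpha\beta)=\operatorname{den}\alpha+\operatorname{den}\beta+k\operatorname{exc}\beta+\sum_z d_\beta(z). \tag{4}
$$
Here $z$ runs over the $k$ bottom entries of $\alpha$, and $d_\beta(z)$ is the number of bottom entries of $\beta$ less than $z$ minus the number of top entries of $\beta$ less than $z$. In particular,
$$
\rho_t(\alpha\beta)=\rho_t(\alpha)\,\rho_{tq^k}(\beta)\qquad\text{if all these }d_\beta(z)\text{ vanish}. \tag{5}
$$
This condition always holds when $\beta$ is a circuit.

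### Step 1. Rule (H) preserves $\rho_t$

By (4), the interaction of a factor with the other columns depends only on its row contents and its value of $\operatorname{exc}$. So it suffices to treat a biword $\binom{xy}{ab}$ of length two, with $x>y$. Put
$$
g(c)=\chi(c>y)-\chi(c>x),\qquad h(c)=\chi(c>y)+\chi(c>x).
$$
Then $g$ is the indicator of $(y,x]$.

If $g(a)=g(b)$, the step changes each of $\operatorname{exc}$ and $\operatorname{den}$ by $g(a)-g(b)=0$.

Otherwise the step exchanges whole columns. It preserves $\operatorname{exc}$ and changes $\operatorname{den}$ by $h(a)-h(b)-\operatorname{sign}(a-b)$. This is 0, because $h$ is nondecreasing with values in $\{0,1,2\}$ and exactly one of $h(a),h(b)$ equals 1.

### Step 2. A recurrence for the boson terms

Let $U,N$ be multisets of equal size, and let $u$ be a word of content $U$. Put
$$
W_t(U,N)=\sum_{v\text{ of content }N}\rho_t\binom uv,\qquad A_t(N)=W_t(N,N).
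$$
The sum does not depend on the choice of $u$. Indeed, for fixed $x>y$, rule (H) acts on the pairs $(a,b)$ as a content-preserving involution, and it preserves $\rho_t$ by Step 1.

Let $N$ be nonempty with largest letter $m$. For a letter $b$ of $N$, put
$$
B_t(N,b)=W_t(N-m,\,N-b),
$$
where subtraction removes one copy. Sums over letters below run over distinct letters. For any letter $x$,
$$
W_t(N-m+x,\,N)=\sum_{b\in N}t^{\chi(b>x)}B_{tq}(N,b). \tag{6}
$$
To see this, put $x$ first in the top row and delete the first column $\binom xb$. The remaining rows have contents $N-m$ and $N-b$. Since $m\ge b$, they have the same entries less than $b$, so (5) applies.

Taking $x=m$ in (6) gives
$$
A_t(N)=\sum_{b\in N}B_{tq}(N,b). \tag{7}
$$
Next, for every letter $a$ of a multiset $M$,
$$
B_t(M,a)=A_t(M-a)+(t-1)\sum_{b\in M,\ b>a}B_{tq}(M-a,b). \tag{8}
$$
For $a=\max M$ this is the definition of $B_t$. For $a<\max M$ it is (6) minus (7), with $N=M-a$ and $x=a$.

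Let $c_k=\prod_{i=1}^{k-1}(tq^i-1)$. For nonempty $M$, start from (7) and substitute (8) repeatedly. The letters removed increase strictly, so the process ends and yields
$$
A_t(M)=\sum_{J\neq\emptyset}c_{|J|}\,A_{tq^{|J|}}(M-J), \tag{9}
$$
where $J$ runs over the nonempty sets of letters of $M$.

### Step 3. The fermion terms

Let $|J|=k\ge1$. The weight $\rho_t$ depends only on the relative order of the letters, so we may take $J=\{1,\dots,k\}$. By (1), the $j$th column $\binom xj$ of $\alpha_\sigma$ contributes to $\rho_t(\alpha_\sigma)$ the factor
$$
Q_{xj}=\begin{cases}tq^x&\text{if }x<j,\\ 1&\text{if }x\ge j.\end{cases}
$$
Subtract the first column of the matrix $Q$ from the others. The last row becomes $(1,0,\dots,0)$, and the minor complementary to that 1 is triangular with diagonal $tq-1,\dots,tq^{k-1}-1$. Hence $\det Q=(-1)^{k-1}c_k$, and
$$
\sum_{\sigma\in\mathfrak S_J}\varepsilon(\sigma)\rho_t(\alpha_\sigma)=(-1)^k\det Q=-c_k. \tag{10}
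$$

### Conclusion

The left side of Theorem B involves only nondecreasing words, and its constant term is 1. By Step 1, the coefficient of the nondecreasing word of content $M\ne\emptyset$ is the sum of $\varepsilon(\sigma)\rho_t(\alpha_\sigma\beta)$ over all terms $\alpha_\sigma\beta$ of content $M$. By (5) and (10), this sum equals
$$
A_t(M)-\sum_{J\ne\emptyset}c_{|J|}\,A_{tq^{|J|}}(M-J),
$$
which is 0 by (9). ∎

## 5. Remarks

**1. Han's equidistribution theorem follows as a by-product.** For $|M|\ge2$, equations (7) and (8) give
$$
B_t(M,a)=\sum_{b\in M-a}t^{\chi(b>a)}B_{tq}(M-a,b).
$$
Iterating this from (7) gives
$$
A_t(M)=\sum_{v\text{ of content }M}\ \prod_{i:\,v_i<v_{i+1}}tq^i .
$$
Recurrence (9) determines $A_t(M)$ without reference to the order of the alphabet, so ascents may be replaced by descents in this formula. Thus $(\operatorname{exc},\operatorname{den})$ and $(\operatorname{des},\operatorname{maj})$ are equidistributed on the words of content $M$, which is the theorem of [8].

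**2. The two forms of den agree.** Theorem B applies $\psi$ only to sorted circuits. For such a circuit let $E=\{j:a_j>x_j\}$. The customary definition (see [1, 8]) is
$$
\sum_{j\in E}j+\#\{i<j:\ i,j\in E,\ a_i\ge a_j\}+\#\{i<j:\ i,j\notin E,\ a_i>a_j\}.
$$
Formula (1) equals $\sum_{j\in E}(j-1)+\sum_i s_i$, where $s_i=\sum_{j>i}\bigl(\chi(a_i>a_j)-\chi(a_i>x_j)\bigr)$.

- If $i\notin E$, then $a_i\le x_j$ for $j>i$. So $s_i=\#\{j>i:a_i>a_j\}$, and all these $j$ lie outside $E$.
- If $i\in E$, then $a_i>x_j$ for $j\le i$. The sum defining $s_i$ vanishes when extended to all $j$, because the biword is a circuit. So $s_i=1+\#\{j<i:a_j\ge a_i\}$, and all these $j$ lie in $E$.

Adding these contributions gives the customary definition.
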